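\documentclass[a4paper,11pt]{article}
\usepackage{a4wide, amsmath, amssymb, amsthm, hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\im}{im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{\sffamily\bfseries A uniform density theorem for the Hasse norm principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a fixed finite abelian group $A$, Koymans and Rome proved that the proportion of $A$-extensions of discriminant at most $X$ satisfying the Hasse norm principle converges. We show that the convergence is uniform in $A$, with a saving of a power of $\log X$, in the range $\#A \leq (\log X)^{1/2 - \epsilon}$. Over every number field the exponent $1/2$ is best possible. For multiquadratic extensions of $\Q$ we also find, up to a constant factor in $\log X$, the point at which the principle becomes typical.
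\end{abstract}

\section{Introduction}
An extension of number fields $K/k$ satisfies the \emph{Hasse norm principle} (HNP) if every element of $k^\times$ that is the norm of an idele of $K$ is the norm of an element of $K^\times$. Hasse proved this for cyclic extensions. In contrast, every non-cyclic finite abelian group is the Galois group of a counterexample over every number field \cite[Theorem 1.2]{FLN}. To measure how common the counterexamples are, fix $k$ and put
\[
P(A, X) := \frac{\#\{K/k : \Gal(K/k) \cong A, \ N_{k/\Q}(\Delta(K/k)) \leq X, \ K/k \text{ satisfies the HNP}\}}{\#\{K/k : \Gal(K/k) \cong A, \ N_{k/\Q}(\Delta(K/k)) \leq X\}},
\]
where $A$ is a non-trivial finite abelian group and $\Delta(K/k)$ is the relative discriminant. Let $\ell$ be the least prime factor of $\#A$. Frei--Loughran--Newton \cite{FLN} showed that $P(A, X)$ tends to $1$ if $A/A[\ell]$ is cyclic, and that otherwise it eventually stays away from $0$ and $1$. Koymans--Rome \cite[Theorem 1.1]{KR} then proved that
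\[
\delta(A) := \lim_{X \to \infty} P(A, X)
\]
always exists. In these results the group is fixed. Our main theorem allows it to grow with $X$.

\begin{theorem}
\label{tUniform}
Let $k$ be a number field. For every non-trivial finite abelian group $A$ and every $X \geq 100$ for which $P(A, X)$ is defined, we have
\[
P(A, X) = \delta(A) + O\left(\left(\frac{(\#A)^2}{\log X}\right)^{1/20} (\log \log X)^3\right).
\]
The implied constant depends only on $k$.
\end{theorem}

Thus the convergence is uniform for $\#A \leq (\log X)^{1/2} (\log \log X)^{-31}$. The exponent $1/2$ cannot be increased, even if one asks only for an error term $o(1)$.

\begin{theorem}
\label{tSharp}
Let $k$ be a number field and let $\epsilon > 0$. There are a constant $c > 0$, finite abelian groups $A_r$ and real numbers $X_r \to \infty$ such that, for all large $r$,
\[
\#A_r \leq (\log X_r)^{1/2 + \epsilon} \quad \text{and} \quad P(A_r, X_r) \leq 1 - c,
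\]
while $\delta(A_r) \to 1$.
\end{theorem}

For a particular family of groups the limit may be approached much earlier. We determine the order of magnitude of the threshold for multiquadratic fields. Such fields of degree $2^r$ exist as soon as $\log X$ exceeds a constant multiple of $2^r r \log r$.

\begin{theorem}
\label{tMulti}
Let $k = \Q$ and $A = (\Z/2\Z)^r$. There are absolute constants $c, C > 0$ such that the following holds as $r \to \infty$. If $\log X \leq c \, 2^r r^2 \log r$, then no $A$-extension of discriminant at most $X$ satisfies the HNP. Uniformly for $\log X \geq C \, 2^r r^2 \log r$, we have $P(A, X) = 1 - o(1)$.
\end{theorem}

The proof of Theorem \ref{tUniform} does not assume that the limit exists. It therefore recovers \cite[Theorem 1.1]{KR}, and it gives the formula \eqref{eDelta} for $\delta(A)$. Rates of convergence were known over $\Q$ for certain fixed groups \cite{Rome}, \cite[Corollary 1.3]{WA}, and $\delta(\Z/2\Z \times (\Z/3\Z)^2)$ is computed in \cite[Section 9]{WA}. For biquadratic fields $1 - P(A, X)$ has order $(\log X)^{-3/2}$ by \cite{Rome}, so no general result can save more than a power of $\log X$. We do not claim that the exponent $1/20$ is optimal. The counting theorems of Wright \cite{Wright}, Wood \cite{Wood} and Tavernier \cite{Tav} concern a fixed group, and we do not use them.

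\begin{remark}
We take from \cite{KR} the idea of sorting $A$-extensions by their $A/A[\ell]$-quotient. When $A$ grows, this quotient can be ramified at very many places, and it cannot be treated as fixed. We show instead that it follows a slightly tilted version of its limiting law, by an argument of the type known as equivalence of ensembles \cite{DF}. The main point is that the tilt hardly affects the HNP. This requires no knowledge of the power residue symbols between the ramified places of the quotient. It uses only that the criterion for the HNP is quadratic in the extension. Two devices in this step have models in statistical mechanics: writing a measure as a mixture of uniform measures on subgroups, as in \cite{ES}, and continuing a partition function to a complex disc, as in \cite{Bar}.
\end{remark}

\subsection*{Notation}
Implied constants may depend on $k$, but not on $A$ or $X$. We write
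\[
n := \#A, \quad M := A[\ell], \quad m := \#M = \ell^r, \quad B := A/M, \quad b := \frac{m - 1}{[k(\mu_\ell) : k]},
\]
and $\pi: A \to B$ for the quotient map. Note that $(m - 1)/(\ell - 1) \leq b \ll m/\ell$. By an $A$-extension we mean a continuous epimorphism $\varphi: G_k \to A$ from the absolute Galois group. Each field corresponds to $\#\mathrm{Aut}(A)$ of these, so proportions are unaffected. We write $D_v \subseteq A$ for the decomposition group at a place $v$, and $q_v$ for the norm of a finite place. A \emph{line} is a subgroup of prime order. Finally, $\ee(z)$ is the standard character of $\mathbb{R}/\Z$.

\section{Ingredients}
We use Tate's description of the obstruction to the HNP in the following form.

\begin{lemma}[{\cite[Section 6]{FLN}}]
\label{lTate}
An $A$-extension satisfies the HNP if and only if no non-zero alternating form $A \times A \to \Q/\Z$ vanishes on $D_v \times D_v$ for every place $v$.
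\end{lemma}

Pulling back forms along $\pi$, we see that if $\varphi$ satisfies the HNP, then so does $\pi \varphi$.

Fix a finite set $S$ of places, containing the archimedean ones, such that $\OO_S$ is a principal ideal domain. Put $\Gamma_v := k_v^\times$ for $v \in S$ and $\Gamma_v := \OO_v^\times$ otherwise. The idele class group is $(\prod_v \Gamma_v)/\OO_S^\times$, so class field theory gives
\begin{equation}
\label{eCFT}
\Hom(G_k, A) = \Big\{x \in \bigoplus_v \Hom(\Gamma_v, A) : \partial x = 0\Big\}, \qquad \partial x := \sum_v x_v|_{\OO_S^\times}.
\end{equation}
For a homomorphism $x_v$ from $k_v^\times$ or $\OO_v^\times$ to $A$, set
\[
h_v(x_v) := \frac{\ell \log q_v}{(\ell - 1) n} \sum_{\chi \in \Hom(A, \Q/\Z)} f_v(\chi x_v),
\]
where $f_v$ is the conductor exponent. Put $h_v := 0$ at archimedean places and $h := \sum_v h_v$. By the conductor-discriminant formula, an $A$-extension $\varphi$ has discriminant at most $X$ exactly when
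\[
h(\varphi) \leq L := \frac{\ell \log X}{(\ell - 1) n}.
\]
Each $h_v$ is subadditive. If $x_v$ is ramified, then $\log q_v \leq h_v(x_v) \leq (4v(n) + 2) \log q_v$, the upper bound coming from Hensel's lemma. If $v \nmid n$, then $x_v(\OO_v^\times)$ is cyclic of some order $j$ dividing $q_v - 1$, and
\begin{equation}
\label{eTame}
h_v(x_v) = \frac{1 - 1/j}{1 - 1/\ell} \log q_v.
\end{equation}
The fraction is $1$ for $j = \ell$, at least $1 + \ell^{-2}$ for $j > \ell$, and at least $1 + \ell^{-1}$ for $j \geq \ell^2$.

For $\psi \in \Hom(G_k, B)$ with local components $\psi_v: k_v^\times \to B$, define
\[
W(\psi) := \prod_v W_v(\psi_v), \qquad W_v(\psi_v) := \sum_{\pi x_v = \psi_v} e^{-h_v(x_v)} \Big/ \sum_{\pi x_v = 0} e^{-h_v(x_v)},
\]
where $x_v$ runs over $\Hom(k_v^\times, A)$. At a finite place we may replace $k_v^\times$ by $\OO_v^\times$, since this divides both sums by $m$. In particular $W_v = 1$ at unramified places. We shall prove that
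\begin{equation}
\label{eDelta}
\delta(A) = \sum_{\substack{\psi \ B\text{-extension} \\ \psi \text{ satisfies the HNP}}} W(\psi) \Big/ \sum_{\psi \ B\text{-extension}} W(\psi).
\end{equation}
The sums converge by \eqref{eCFT} and \eqref{eTame}, and the denominator is positive because $A$-extensions exist.

Our main analytic input is the abelian case of a theorem of Thorner and Zaman.

\begin{theorem}[{\cite[Theorem 1.4]{TZ}}]
\label{tTZ}
There are absolute constants $c_1, c_2 > 0$ with the following property. Let $E/F$ be an abelian extension of number fields, where $F$ has degree $n_F$ and absolute discriminant $D_F$. Put $\mathcal{Q} := 2 D_F n_F^{n_F} \max_\chi N\mathfrak{f}_\chi$, where $\mathfrak{f}_\chi$ runs over the conductors of the characters of $\Gal(E/F)$. For $g \in \Gal(E/F)$ and $y \geq \mathcal{Q}^{c_1}$, the number of unramified primes of $F$ with norm at most $y$ and Frobenius $g$ is
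\[
\frac{\Li(y) - \chi_1(g) \Li(y^\beta)}{[E : F]} \left(1 + O\left(e^{-c_2 \log y/\log \mathcal{Q}} + e^{-\sqrt{c_2 \log y/n_F}}\right)\right),
\]
with an absolute implied constant. Here $\chi_1$ is a real character of $\Gal(E/F)$ and $\beta < 1$ is an exceptional real zero of $L(s, \chi_1)$, both independent of $g$ and $y$. The corresponding term is omitted if there is no such zero.
\end{theorem}

Siegel's theorem over $k$ \cite{Fog} states that a real zero $\beta$ attached to a real ray class character $\chi$ of $k$ satisfies $1 - \beta \gg_\epsilon (N\mathfrak{f}_\chi)^{-\epsilon}$. For the characters of $\Gal(k(\mu_\ell)/k)$ this gives
\begin{equation}
\label{eSiegel}
1 - \beta \gg \ell^{-1/2}.
\end{equation}

The last two ingredients concern product measures on a finite abelian group $V = \prod_v V_v$. A \emph{subgroup mixture} is a convex combination of uniform probability measures on subgroups. A function $Q: V_0 \to \mathbb{R}/\Z$ on an abelian group is \emph{quadratic} if
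\[
\langle x, y \rangle := Q(x + y) - Q(x) - Q(y) + Q(0)
\]
is biadditive. A function $\gamma: V \to \mathbb{C}$ is \emph{Gaussian} if it is supported on a coset $x_0 + V_0$ and $\gamma(x_0 + x) = \ee(Q(x))$ for a quadratic function $Q$ on $V_0$.

\begin{lemma}
\label{lGauss}
For each $v$, let $\mu_v$ be a subgroup mixture on $V_v$. Let $\mu_v'$ be a complex measure of total mass $1$ with $|\mu_v'(x) - \mu_v(x)| \leq \mu_v(x)/16$ for all $x$, and put $\mu' := \prod_v \mu_v'$. Then $|\int \gamma \, d\mu'| \leq 1$ for every Gaussian function $\gamma$ on $V$.
\end{lemma}

\begin{proof}
Fixing some coordinates of a Gaussian function gives zero or a Gaussian function. We first check the standard fact that summing over some coordinates gives a scalar multiple of a Gaussian function. If the sum is not identically zero, translate and rescale so that it is non-zero at the origin and $\gamma(0) = 1$. Then $\gamma = \ee(Q)$ on a subgroup $V_0$. Let $N \subseteq V_0$ be the kernel of the projection to the remaining coordinates, let $N^\perp$ be its orthogonal complement in $V_0$, and put $N_0 := N \cap N^\perp$. The sum over the fibre through $x \in V_0$ is $g(x) = \sum_{y \in N} \ee(Q(x + y))$. Shifting $y$ by $z \in N_0$ gives
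\[
g(x) = \ee(Q(z) + \langle x, z \rangle) g(x).
\]
Taking $x = 0$ shows that $Q$ vanishes on $N_0$. So $g(x) \neq 0$ forces $\langle x, N_0 \rangle = 0$, and then $x \in N + N^\perp$ because the pairing on $N/N_0$ is perfect. For $x \in N^\perp$ we have $g(x) = \ee(Q(x)) g(0)$, which proves the fact.

Write $\mu_v = \sum_J p_v(J) u_J$, with $u_J$ uniform on the subgroup $J$. Put $\nu_J := (\mu_v'/\mu_v) u_J + c_J \delta_0$, where $\delta_0$ is the unit mass at $0$ and $c_J$ makes the total mass $1$. Then $\mu_v' = \sum_J p_v(J) \nu_J$ and $\|\nu_J - u_J\|_1 \leq 1/8$. It therefore suffices to prove the bound for the measure $\prod_v \nu_{J_v}$ and a Gaussian function $\gamma$ on $\prod_v J_v$. We use induction on the number of factors. The bound is clear if $\gamma$ is constant.

Otherwise we claim that averaging $\gamma$ over one or two suitable factors gives a function bounded by $2^{-1/2}$. If the support is a coset of a proper subgroup $V_0$, average over a factor not contained in $V_0$. If the support is everything and $\langle J_v, J_w \rangle \neq 0$ for some $v$ and $w$, average over $N = J_v + J_w$. The square of the absolute value of this Gauss sum is at most $\#N_0/\#N \leq 1/2$. In the remaining case $\gamma$ is a multiple of a non-trivial character, and its average over some factor is zero. This proves the claim.

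On the chosen factors our measure differs from the uniform one by a measure of norm at most $(9/8)^2 - 1 = 17/64$. Integrating over them thus produces a linear combination of Gaussian functions in fewer variables, whose coefficients have absolute values summing to at most $2^{-1/2} + 17/64 < 1$. This completes the induction.
\end{proof}

We shall also need to compare the probabilities of rare events defined by linear conditions.

\begin{lemma}
\label{lLinear}
Let $\lambda: V \to G$ be a homomorphism to a finite abelian group, and let $E$ be the preimage of a subset of $G$. Let $0 < \eta \leq 1/10$ satisfy $\eta (\log \#G)^2 \leq 1$. Suppose that each $\mu_v$ is a subgroup mixture and that each $\mu_v'$ is a probability measure with $e^{-\eta} \mu_v \leq \mu_v' \leq e^\eta \mu_v$. Then the product measures satisfy $\mu'(E) \gg \mu(E)^{1 + 4\eta}$, with an absolute implied constant.
\end{lemma}

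\begin{proof}
Regard $\mu_v$ as the law of a pair $(J_v, x_v)$, where $J_v$ is a random subgroup and $x_v$ is uniform in $J_v$. Extend $\mu_v'$ to such pairs using the density $\mu_v'(x_v)/\mu_v(x_v)$. For a subgroup $H \subseteq G$, let $\mathcal{C}_H$ be the event that $\lambda(J_v) \subseteq H$ for all $v$. Let $\mathcal{D}_H \subseteq \mathcal{C}_H$ be the event that the $\lambda(J_v)$ generate $H$.

If an event has probabilities $\alpha$ and $\alpha'$ under $\mu_v$ and $\mu_v'$, then $\alpha' \geq \alpha^{1 + 4\eta}$. For $\alpha \leq 1/2$ this follows from $\alpha' \geq e^{-\eta} \alpha$. For $\alpha > 1/2$ the bound $1 - \alpha' \leq e^\eta (1 - \alpha)$ gives $\alpha'/\alpha \geq 1 - 3\eta(1 - \alpha) \geq \alpha^{4\eta}$. Hence $\mu'(\mathcal{C}_H) \geq \mu(\mathcal{C}_H)^{1 + 4\eta}$.

After conditioning on $\mathcal{C}_H$ both measures are still products, and each factor of $\mu'$ is at least $e^{-2\eta}$ times that of $\mu$. We may thus obtain a sample of $\mu'$ from a sample of $\mu$ by keeping each coordinate independently with probability $e^{-2\eta}$ and redrawing the others from suitable laws. On $\mathcal{D}_H$ choose, in terms of the $J_v$ alone, at most $\log_2 \#G$ indices for which the $\lambda(J_v)$ generate $H$. If these are kept, then the new sample lies in $\mathcal{D}_H$ and its image under $\lambda$ is uniform on $H$, as was that of the old sample. Therefore
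\[
\mu'(E \cap \mathcal{D}_H) \geq (\#G)^{-3\eta} \mu(\mathcal{C}_H)^{4\eta} \mu(E \cap \mathcal{D}_H) \gg \mu(E \cap \mathcal{D}_H)^{1 + 4\eta}.
\]
Now sum over the at most $(\#G)^{\log_2 \#G}$ subgroups $H$ and apply H\"older's inequality.
\end{proof}

\section{\texorpdfstring{Proof of Theorem \ref{tUniform}}{Proof of Theorem 1.1}}
In this section $\delta(A)$ denotes the right-hand side of \eqref{eDelta}. Once the estimate is proved, letting $X \to \infty$ shows that this is the limit. Put
\[
Z := (L/n)^{1/10}, \qquad U := \#B \cdot Z^2, \qquad T := \ell \cdot \#B \cdot Z^7.
\]
We have $Z^{10} \asymp (\log X)/n^2$, so the theorem is trivial unless $Z$ is large and $Z \geq (\log \log X)^6$. We assume this, and prove that $P(A, X) = \delta(A) + O(Z^{-1/2})$. We shall often use
\begin{equation}
\label{eSizes}
\log n \leq \log L \leq Z^{1/6}, \qquad bT \asymp nZ^7 = L Z^{-3}.
\end{equation}
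A quantity is $o(1)$ if it tends to zero as $Z \to \infty$, uniformly in $A$.

Let $\mathcal{P}$ be the set of finite places with $q_v \equiv 1 \bmod \ell$. A set $R$ of at most $Z$ places outside $S$ is \emph{good} if
\begin{equation}
\label{eGood}
\sum_{v \in \mathcal{P}, \ q_v \leq y} \left(\ell \cdot \mathbf{1}_{\alpha \in k_v^{\times \ell}} - 1\right) \ll y e^{-Z^3} \qquad (y \geq e^T)
\end{equation}
for every $\alpha \in \OO_{S \cup R}^\times$ that is not an $\ell$-th power.

\begin{lemma}
\label{lPrimes}
Give each $v \in \mathcal{P}$ the mass $(m - 1)/q_v$, and put $b^* := b \min(1, 2\ell^{-1/2})$.
\begin{enumerate}
\item[(a)] For $T \leq u \leq 2L$, the places with $T < \log q_v \leq u$ have mass $b \log(u/T) + O(e^{-Z^3})$.
\item[(b)] The places with $Z < \log q_v \leq Z^2$ have mass at least $(1 - o(1)) b^* \log Z$.
\item[(c)] Let $\chi$ be a character of $G_k$ of order $\ell$ with $\log N\mathfrak{f}_\chi \ll ZU$. The places with $T/Z < \log q_v \leq T$ at which $\chi(\Frob_v)$ is non-trivial have mass at least $(1/2 - o(1)) b \log Z$.
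\item[(d)] Any set of at most $Z$ places $w \notin S$ with $\log q_w \leq U$ becomes good after deleting at most one element. In particular, the empty set is good.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem \ref{tTZ} for $k(\mu_\ell)/k$ and partial summation give the main term
\[
b \int_{u_1}^{u_2} \left(1 - e^{-(1 - \beta) u}\right) \frac{du}{u}
\]
for the range $u_1 < \log q_v \leq u_2$. The error is $O(e^{-Z^3})$ in (a) and $O(L^{-2})$ in (b). Both parts now follow from \eqref{eSiegel}.

For (c), adjoin to $k(\mu_\ell)$ the field cut out by $\chi$. The Galois group over $k$ is $\Gal(k(\mu_\ell)/k) \times \Z/\ell\Z$, and $\log \mathcal{Q} \ll ZU$. If $\chi_1$ factors through the first factor, then its contribution is negligible by \eqref{eSiegel}. Otherwise $\ell = 2$ and $\chi_1 = \chi$, and its contribution to the places in question is positive.

For (d), apply Theorem \ref{tTZ} with $F = k(\mu_\ell)$ and with $E$ generated by the $\ell$-th roots of $\OO_{S \cup R}^\times$. Here $n_F \ll \ell$ and $\log \mathcal{Q} \ll \ell ZU$. So for $y \geq e^T$, the sum of any character other than $1$ and $\chi_1$ over the primes of norm at most $y$ is $O(y e^{-2Z^3})$. As $[F : k]$ is prime to $\ell$, the element $\alpha$ is not an $\ell$-th power in $F$. We sum over the non-trivial powers of its Kummer character, and discard the $O(\ell \sqrt{y})$ primes of $F$ that ramify in $E$ or do not lie above $\mathcal{P}$. This gives \eqref{eGood}, unless $\ell = 2$ and $\chi_1$ is the character of $k(\sqrt{\alpha})$. If this exceptional square class has odd valuation at a place of $R$, we delete that place. If not, it is one of the finitely many classes of $S$-units, so $1 - \beta \gg 1$ and the exceptional term is negligible.
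\end{proof}

\subsection*{Step 1: Small places}
Call a finite place \emph{large} if $\log q_v > T$, and call all other places \emph{small}. The places in $S$ and those dividing $n$ are small, and $h_v \ll T$ at every small place. If $B \neq 0$, then $T \geq \ell^2 Z^7$, and hence
\begin{equation}
\label{eTail}
\sum_{v \text{ large}} \ \sum_{\substack{x_v \in \Hom(\Gamma_v, A) \\ \pi x_v \neq 0}} e^{-h_v(x_v)} \leq n \sum_{v \text{ large}} q_v^{-1 - 1/\ell^2} \ll e^{-Z^2}.
\end{equation}
If $B = 0$, then the double sum is empty.

Let $\mathcal{X} := \prod_{v \text{ small}} \Hom(\Gamma_v, A)$. Let $\mu_\theta = \prod_v \mu_{v, \theta}$ be the measure of total mass $1$ on $\mathcal{X}$ proportional to $e^{-(1 + \theta) h(x)}$. For complex $\theta$ with $|\theta| T$ sufficiently small, it is holomorphic in $\theta$ and
\begin{equation}
\label{eRatio}
\mu_{v, \theta}(x_v) = (1 + O(|\theta| T)) \mu_{v, 0}(x_v).
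\end{equation}
For real $\theta > -1$, each $\mu_{v, \theta}$ is a subgroup mixture. This is clear at archimedean places. At a finite place, take independent random integers $g_\chi \geq 0$ such that $g_\chi \geq j$ has probability $q_v^{-j(1 + \theta)\ell/((\ell - 1)n)}$. The conditions $f_v(\chi x_v) \leq g_\chi$ define a random subgroup, which contains a given $x_v$ with probability $e^{-(1 + \theta) h_v(x_v)}$.

\begin{lemma}
\label{lMean}
For real $|\theta| \leq 1/T$, the mean $\bar{h}(\theta)$ of $h$ under $\mu_\theta$ is $O(L Z^{-3})$.
\end{lemma}

\begin{proof}
We have $\mu_{v, \theta}(x_v) \ll e^{-h_v(x_v)}$. The places in $S$ and those dividing $n$ contribute $O(\log n)$. For the others we use the Brun--Titchmarsh inequality in the form
\[
\sum_{q_v \equiv 1 \bmod j, \ \log q_v \leq u} \frac{\log q_v}{q_v} \ll 1 + \frac{u}{\phi(j)},
\]
where $\phi$ is Euler's function. Inertia groups of order $\ell$ contribute $O(mT/\ell) = O(nZ^7)$. By \eqref{eTame} and partial summation, each element of $A$ of order $j > \ell$ contributes
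\[
\ll 1 + \frac{1}{\phi(j) (1/\ell - 1/j)}.
\]
Since $\phi(j) \geq \ell - 1$, this is $O(1)$ for $j \geq 2\ell$ and $O(\ell)$ for $\ell < j < 2\ell$. In the latter case $j$ is prime to $\ell$, so there are at most $n/\ell$ such elements in all. The total is $O(nZ^7)$.
\end{proof}

Let $\mathcal{X}_0$ be the subgroup of those $x \in \mathcal{X}$ for which $\partial x$ takes values in $M$. By \eqref{eCFT}, each $x \in \mathcal{X}_0$ defines a homomorphism $\psi = \pi x: G_k \to B$ that is unramified at the large places. Call $x$ \emph{admissible} if $x \in \mathcal{X}_0$ and $\psi$ is surjective. Put
\[
f(\theta) := \mu_\theta(x \text{ is admissible}), \qquad g(\theta) := \mu_\theta(x \text{ is admissible and } \psi \text{ satisfies the HNP}).
\]

\begin{lemma}
\label{lStable}
For real $\theta = O(b/L)$ we have $f(\theta) \gg e^{-Z}$ and $g(\theta)/f(\theta) = \delta(A) + O(1/Z)$.
\end{lemma}

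\begin{proof}
We first bound $f(0)$ from below. Put $j := \lceil \log_2 2n \rceil$. By the quantitative form of Linnik's theorem \cite[Corollary 18.8]{IK}, there are $j$ rational primes of size $n^{O(1)}$ that are $1 \bmod n$ and unramified in $k$. They give an epimorphism $\varphi_0: G_k \to (\Z/n\Z)^j$. Choose elements of $G_k$ mapping to the standard basis. For any $x \in \mathcal{X}_0$ we can choose $\iota: (\Z/n\Z)^j \to A$ such that $\pi(x + \iota \varphi_0)$ maps these elements to generators of $B$. Then $x + \iota \varphi_0$ is admissible. There are $n^j$ maps $\iota$, and $h(\iota \varphi_0) \ll (\log n)^2$. Moreover $\mu_0(\mathcal{X}_0) \geq [\mathcal{X} : \mathcal{X}_0]^{-1} \geq n^{-O(1)}$, because $\mu_0$ is a subgroup mixture. Subadditivity of $h$ now gives
\[
f(0) \geq \exp(-O((\log n)^2)) \geq e^{-Z}.
\]

Next let $\theta_1 := c/(TZ)$, with $c > 0$ a small constant. We claim that
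\begin{equation}
\label{eReal}
f(\theta) \asymp f(0) \qquad (-\theta_1 \leq \theta \leq \theta_1).
\end{equation}
Choose $z_1, \dots, z_j$ independently and uniformly in $\prod_{v \text{ small}} \Gamma_v/\Gamma_v^n$. Let $E$ be the set of $x \in \mathcal{X}_0$ for which the $\pi x(z_i)$ generate $B$. Every element of $E$ is admissible. Conversely, an admissible $x$ lies in $E$ with probability at least $1 - n2^{-j} \geq 1/2$, since $B$ has at most $n$ maximal subgroups. The set $E$ is a preimage under a homomorphism to $G = \Hom(\OO_S^\times, B) \times B^j$, and $\log \#G \ll (\log n)^2$. We apply Lemma \ref{lLinear} with $\eta = 1/Z$ and average over the $z_i$ using convexity. This gives $f(\theta) \gg f(0)^{1 + 4/Z} \gg f(0)$. Exchanging the two measures gives the reverse bound, and \eqref{eReal} follows.

We now bound $f$ and $g$ for complex $|\theta| \leq \theta_1$. Let $H$ be a group of alternating forms on $B$. For $\omega \in H$, a place $v$ and $\sigma, \tau \in G_{k_v}$, the function $x \mapsto \omega(\psi(\sigma), \psi(\tau))$ is quadratic on $\mathcal{X}_0$. These functions generate a finite group of quadratic functions $Q$. The average of $\ee(Q)$ over this group is the indicator of the event that $H$ vanishes on all decomposition groups of $\psi$. We detect the HNP by Lemma \ref{lTate} and M\"obius inversion over $H$. We detect surjectivity by M\"obius inversion over the subgroups $B' \subseteq B$, noting that $\im \psi \subseteq B'$ defines a subgroup of $\mathcal{X}_0$.

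For an abelian group of order $N$, both the number of subgroups and the absolute value of the M\"obius function are at most $\exp(O((\log N)^2))$. There are $\exp(O((\log n)^2))$ alternating forms on $B$. So the indicators defining $f$ and $g$ are linear combinations of Gaussian functions, with coefficients of total absolute value at most $\exp(O((\log n)^4)) \leq e^Z$. By \eqref{eRatio} and Lemma \ref{lGauss}, we obtain $|f(\theta)|, |g(\theta)| \leq e^Z$.

Thus $f/f(0)$ and $g/f(0)$ are bounded by $e^{2Z}$ on the disc $|\theta| \leq \theta_1$. By \eqref{eReal} they are $O(1)$ on its real diameter, where $0 \leq g \leq f$. In either half-disc, the harmonic measure of the semicircle is $O(1/Z)$ at points with $|\theta| \leq \theta_1/Z$. The two-constants theorem shows that both functions are $O(1)$ on this smaller disc. Since $b/L \ll \theta_1/Z^2$, Schwarz's lemma gives
\[
g(\theta)/f(\theta) = g(0)/f(0) + O(1/Z) \qquad (\theta = O(b/L)).
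\]

Finally, the probability $\mu_0(\pi x = \psi)$ is proportional to $\prod_{v \text{ small}} W_v(\psi_v)$. So $g(0)$ and $f(0)$ are, up to a common factor, the two sums in \eqref{eDelta} restricted to those $\psi$ that are unramified at the large places. With the same factor the omitted terms contribute $O(e^{-Z^2})$, as we see from \eqref{eTail} on dropping the condition $\partial \psi = 0$. Hence $g(0)/f(0) = \delta(A) + O(e^{-Z})$.
\end{proof}

\subsection*{Step 2: Large places}
A \emph{twist} is an element $t \in \bigoplus_{v \text{ large}} \Hom(\OO_v^\times, M)$. It is \emph{spanning} if the images of the $t_v$ generate $M$. Each large $v \in \mathcal{P}$ admits $m - 1$ non-zero components $t_v$, all with $h_v(t_v) = \log q_v$, and the other large places admit none. For $\alpha \in k^\times$ that is a unit at the large places, we write $t(\alpha) := \sum_v t_v(\alpha)$. Put
\[
\Phi(u) := \sum_{h(t) \leq u} e^{-h(t)}.
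\]

\begin{lemma}
\label{lLarge}
There is a positive $C^2$ function $\Psi$ on $[L/2, L]$ such that
\[
(\log \Psi)' \ll b/L, \qquad (\log \Psi)'' \ll b/L^2, \qquad \Phi \ll L \Psi,
\]
and such that the following holds for $L/2 \leq u \leq L$.
\begin{enumerate}
\item[(a)] The number of non-spanning twists with $h(t) \leq u$ is $O(Z^{-1} e^u \Psi(u)/\#\Hom(\OO_S^\times, M))$.
\item[(b)] Let $R$ be a good set of small places and put $\mathcal{U} := \OO_{S \cup R}^\times$. The number of spanning twists with $h(t) \leq u$ and with any prescribed restriction to $\mathcal{U}$ is
\[
(1 + O(1/Z)) \frac{e^u \Psi(u)}{\#\Hom(\mathcal{U}, M)}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the measure that places mass $(m - 1)/q_v$ at $\log q_v$ for each large $v \in \mathcal{P}$. Let $\nu_b$ be the measure $b \, du/u$ on $(T, \infty)$, and define
\[
\Phi_b(u) := \sum_{j \geq 0} \frac{1}{j!} \nu_b^{*j}([0, u]).
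\]
This function equals $1$ on $[0, T]$, and for $u > T$ it satisfies the Buchstab-type equation $u \Phi_b'(u) = b \Phi_b(u - T)$. Put $\rho := \Phi_b'/\Phi_b$. Then $\rho(u) \leq b/u$, whence $\Phi_b(u - T) \geq (1 - T/u)^b \Phi_b(u)$. Therefore
\begin{equation}
\label{eRho}
\frac{b}{u} \left(1 - \frac{bT}{u}\right) \leq \rho(u) \leq \frac{b}{u} \qquad (u > T).
\end{equation}
For $u > 2T$, differentiation gives $\rho'(u)/\rho(u) = -1/u - \rho(u) + \rho(u - T)$. It follows that $|\rho'(u)| \leq 1$ for $u \geq L/5$, and that
\[
|\rho'(u)| \leq \frac{16b}{L^2} + \frac{1}{2} \sup_{[u - T, u]} |\rho'| \qquad (u \geq L/4).
\]
Iterating this $\lfloor L/(4T) \rfloor \gg Z^3$ times yields $\rho' \ll b/L^2$ on $[L/2, L]$. So $\Psi(u) := b \Phi_b(u)/u$ satisfies the first two bounds.

Put $\kappa := L^2 e^{-Z^3}$. By Lemma \ref{lPrimes}(a) we have
\[
\nu_b([0, u - \kappa]) \leq \nu([0, u]) \leq \nu_b([0, u + \kappa]) \qquad (u \leq 2L).
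\]
For $u \leq L$ the same inequalities hold for the $j$-fold convolutions with $j\kappa$ in place of $\kappa$, and only $j \leq L$ is relevant. Now $\Phi(u)$ is obtained from $\sum_j \nu^{*j}([0, u])/j!$ by omitting the terms with a repeated place. These form a proportion at most $\sum_{v \text{ large}} m^2/q_v^2$. Hence
\[
\Phi(u) = (1 + O(e^{-Z})) \Phi_b(u) \qquad (0 \leq u \leq L),
\]
and in particular $\Phi \ll L\Psi$. For $L/2 \leq u \leq L$, integration by parts shows that the number of twists with $h(t) \leq u$ is
\begin{equation}
\label{eAllTwists}
\int_{[0, u]} e^w \, d\Phi(w) = \int_T^u e^w \Phi_b'(w) \, dw + O(e^{u - Z} \Phi_b(u)) = (1 + O(Z^{-3})) e^u \Psi(u).
\end{equation}
In the last step we used \eqref{eRho} for $w \geq u - T$, and the bound $\Phi_b'(w) \leq b\Phi_b(u)$ for smaller $w$.

If $r = 1$, then only $t = 0$ is non-spanning and (a) is clear. Let $r \geq 2$. A non-spanning twist takes values in one of at most $b$ hyperplanes of $M$. The twists with values in a given hyperplane are counted by \eqref{eAllTwists} with $b$ replaced by some $1 \leq b' \leq b/2$. We have $\Phi_{b'} \leq \Phi_b$ everywhere. By \eqref{eRho}, the logarithmic derivatives of these functions differ by at least $2b/(5u)$ for $u \geq 10bT$. So the non-spanning twists form a proportion
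\[
\ll b (20bT/L)^{2b/5} \ll b Z^{-b}.
\]
Part (a) follows, since $b \geq 3$ and $\#\Hom(\OO_S^\times, M) \leq m^{O(1)} \leq b^{O(1)}$.

For (b), let $\Xi$ be a non-trivial character of $\Hom(\mathcal{U}, M)$. Call a line $I \subseteq M$ \emph{active} if $\Xi$ is non-trivial on $\Hom(\mathcal{U}, I)$. On that subgroup we then have $\Xi(\xi) = \chi(\xi(\alpha))$, where $\chi$ is a faithful complex character of $I$ and $\alpha \in \mathcal{U}$ is not an $\ell$-th power. Every spanning twist $t$ has a component whose image is active. Order the places by norm, remove the last such component $t_v$, and call the result $t'$.

Fix $t'$ and the image $I$ of $t_v$. These determine whether $t$ is spanning. The place $v$ runs over an interval of large places with $\log q_v \leq u - h(t')$, with at most $L$ places omitted. For each $v \in \mathcal{P}$, the sum of $\chi(t_v(\alpha))$ over the $t_v$ with image $I$ is the summand in \eqref{eGood}. Summing over $v$, and then over $t'$ and $I$, we obtain
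\[
\sum_{t \text{ spanning}, \ h(t) \leq u} \Xi(t|_{\mathcal{U}}) \ll m e^{u - Z^3} \Phi(u).
\]
As $\#\Hom(\mathcal{U}, M) \leq e^{Z^2}$, part (b) follows from orthogonality, \eqref{eAllTwists} and (a).
\end{proof}

\subsection*{Step 3: Comparison}
Call an $A$-extension \emph{regular} if it has the form $x + t$, with $x \in \mathcal{X}$ and $t$ a spanning twist. Such a sum is an $A$-extension exactly when $x$ is admissible and $\partial t = -\partial x$.

By Lemma \ref{lMean} and the intermediate value theorem, there is a real $\theta = O(b/L)$ such that
\[
\theta = (\log \Psi)'(L - \bar{h}(\theta)).
\]
We fix it, and let $\mathbb{P}$ be $\mu_\theta$ conditioned on admissibility. Put
\[
s(x) := b (h(x) - \bar{h}(\theta))^2/L^2,
\]
and call $x$ \emph{typical} if $s(x) \leq 1/Z$. Every typical $x$ has $h(x) \leq L/2$.

\begin{lemma}
\label{lCompare}
Choose an $A$-extension $\varphi$ with $h(\varphi) \leq L$ uniformly at random. For each typical admissible $x$, the probability that $\varphi$ is regular with small part $x$ is $(1 + O(1/Z)) \mathbb{P}(x)$. Moreover, $x$ is typical with $\mathbb{P}$-probability $1 - O(1/Z)$.
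\end{lemma}

\begin{proof}
Taylor's theorem and the choice of $\theta$ give a number $C > 0$, independent of $x$, such that
\begin{equation}
\label{eTilt}
e^{L - h(x)} \Psi(L - h(x)) = C \mu_\theta(x) e^{O(s(x))} \qquad (h(x) \leq L/2).
\end{equation}
It follows that
\begin{equation}
\label{eCrude}
e^{L - h(x)} \Phi(L - h(x)) \ll L C \mu_\theta(x) e^{O(s(x))} \qquad (h(x) \leq L).
\end{equation}
Indeed, for $h(x) > L/2$ we use $\Phi(L - h(x)) \leq \Phi(L/2)$ and $|\theta| L \ll b \ll s(x)$. The left side of \eqref{eCrude} bounds the number of twists with $h(x + t) \leq L$.

Under $\mu_\theta$ the $h_v$ are independent, non-negative and $O(T)$, and their variances sum to $O(TL)$ by Lemma \ref{lMean}. Bernstein's inequality gives, for some constant $c > 0$,
\[
\mu_\theta(|h(x) - \bar{h}(\theta)| \geq y) \leq 2 \exp(-c y^2/(TL)) \qquad (0 \leq y \leq L).
\]
By \eqref{eSizes}, the event $s(x) \geq y$ thus has probability at most $2\exp(-c' Z^3 y)$ for $0 \leq y \leq b$. Since $f(\theta) \gg e^{-Z}$, this proves the last assertion. It also shows that the right side of \eqref{eCrude} sums to $O(LC)$ over all $x$ with $h(x) \leq L$, and to $O(C e^{-3Z})$ over the atypical ones.

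Put $N := \#\Hom(\OO_S^\times, M) \leq n^{O(1)}$. By Lemma \ref{lLarge}(b) with $R = \emptyset$ and by \eqref{eTilt}, a typical admissible $x$ is the small part of
\[
(1 + O(1/Z)) C \mu_\theta(x)/N
\]
regular extensions with $h(\varphi) \leq L$. The sum of these numbers is $(1 + O(1/Z)) C f(\theta)/N \gg C e^{-2Z}$.

It remains to see that the other extensions form a proportion $O(1/Z)$. Suppose first that $\pi \varphi$ is unramified at the large places, so that $\varphi = x + t$ with $x$ admissible and $t$ a twist. We have just dealt with atypical $x$, and Lemma \ref{lLarge}(a) deals with typical $x$ and non-spanning $t$. Otherwise $\varphi = x + t + z$, where $z \neq 0$ collects the large components not killed by $\pi$. Given $x$ and $z$, the number of $t$ is at most $e^{-h(z)}$ times the left side of \eqref{eCrude}. By \eqref{eTail}, the total is $O(LC e^{-Z^2})$.
\end{proof}

Lemmas \ref{lStable} and \ref{lCompare} show that $\psi = \pi \varphi$ satisfies the HNP with probability $\delta(A) + O(1/Z)$.

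\subsection*{Step 4: Lifting}
To finish the proof, we show that with probability $1 - O(Z^{-1/2})$ the HNP for $\psi$ implies the HNP for $\varphi$.

Suppose that $\psi$ satisfies the HNP and $\varphi$ does not. By Lemma \ref{lTate}, some alternating form $\omega$ of prime order vanishes on every decomposition group of $\varphi$. We then say that $\omega$ \emph{survives}. It cannot factor through $B$, so $\omega(M, A) \neq 0$ and $\omega$ has order $\ell$. In particular $r \geq 2$, and there are at most $\ell^{r^2}$ such forms. For $r \geq 2$ we have
\begin{equation}
\label{eForms}
b^* \geq 3, \qquad b^* \geq \ell^{r - 3/2} \gg r^2 \log \ell.
\end{equation}

By Lemma \ref{lCompare} we may assume that $\varphi = x + t$ is regular with $x$ typical, and estimate probabilities for $x$ using $\mathbb{P}$. Then $\psi$ is ramified at no more than $L$ finite places. We may also assume that the $\ell$-primary part of $\psi$ is unramified at every $w$ with $\log q_w > U$. Indeed, ramification there forces $\ell^2 \mid \# \im x_w$ and $U \geq \ell Z^2$. By \eqref{eTame} and Lemma \ref{lStable}, this has $\mathbb{P}$-probability
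\[
\ll e^Z n \sum_{\log q_w > U} q_w^{-1 - 1/\ell} \ll e^{-Z}.
\]

Fix $\psi$ with these two properties, and fix $\omega$. Conditionally on $\psi$, the components $x_v$ are independent under $\mathbb{P}$. If $v \in \mathcal{P}$ is unramified in $\psi$ and $Z < \log q_v \leq T$, then each non-zero element of $\Hom(\OO_v^\times, M) \cong M$ has probability $(1 + o(1))/q_v$. Omitting the places ramified in $\psi$ changes the masses in Lemma \ref{lPrimes}(b) and (c) by only $O(mLe^{-Z})$.

Let $J(x)$ be the number of places $w \notin S$ with $\log q_w \leq U$ and $\omega(\im x_w, M) \neq 0$. We claim that, given $x$, the form $\omega$ survives with probability
\begin{equation}
\label{eSurvive}
\ll 2^{-J(x)} + 2^{-Z}.
\end{equation}
By Lemma \ref{lPrimes}(d), these places contain a good set $R$ of size at least $\min(J(x), Z) - 2$. For $w \in R$, let $\varpi_w$ generate the corresponding prime of $\OO_S$. Then $\OO_{S \cup R}^\times = \OO_S^\times \times \prod_{w \in R} \varpi_w^{\Z}$. By Artin reciprocity, $D_w$ contains both $\im x_w$ and
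\[
t(\varpi_w) + \sum_{v \text{ small}, \ v \neq w} x_v(\varpi_w).
\]
At most half of the values $t(\varpi_w) \in M$ make this element orthogonal to $\im x_w$. By Lemma \ref{lLarge}(b), all values of $(t(\varpi_w))_{w \in R}$ are equally likely up to a factor $1 + O(1/Z)$. This proves \eqref{eSurvive}. We now distinguish two cases.

Suppose first that $\omega(M, M) \neq 0$. Then at least $m/2$ elements $a \in M$ satisfy $\omega(a, M) \neq 0$. By independence and Lemma \ref{lPrimes}(b), the mean of $2^{-J(x)}$ is at most
\[
\exp(-(1/4 - o(1)) b^* \log Z) \leq Z^{-b^*/5}.
\]

Suppose next that $\omega(M, M) = 0$. Then $J(x)$ depends only on $\psi$, and by \eqref{eSurvive} we may assume that it is less than $Z$. For $a \in M$ the character $\omega(a, \cdot)$ factors through $B$. Let $\chi_a$ be its composite with $\psi$. Since $\psi$ is surjective, $\chi_a$ has order $\ell$ for at least $m/2$ values of $a$. Outside $S$ it ramifies only at places counted by $J(x)$, so $\log N\mathfrak{f}_{\chi_a} \ll ZU$. If some $v$ has inertia group $\langle a \rangle$ and $\chi_a(\Frob_v) \neq 0$, then $\omega$ does not survive. By independence and Lemma \ref{lPrimes}(c), the probability that there is no such $v$ with $T/Z < \log q_v \leq T$ is at most
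\[
\exp(-(1/4 - o(1)) b \log Z) \leq Z^{-b^*/5}.
\]

Summing over $\omega$ and using \eqref{eSizes} and \eqref{eForms}, we obtain the bound
\[
\ell^{r^2} (Z^{-b^*/5} + 2^{-Z}) \ll Z^{-1/2}.
\]
This proves Theorem \ref{tUniform} and the formula \eqref{eDelta}. \qed

\section{\texorpdfstring{Proof of Theorem \ref{tSharp}}{Proof of Theorem 1.2}}
Choose $\sigma > 1$ with $(1 + 1/\sigma)^{-1} < 1/2 + \epsilon$, and then an odd prime $p$ with $\sigma(1 - 1/p) > 1$. In this section implied constants may depend on $\sigma$ and $p$. We take
\[
A_r := M \times B, \qquad M = (\Z/2\Z)^r, \qquad B = (\Z/p\Z)^2.
\]
An $A_r$-extension is a pair $(t, \psi)$ consisting of an $M$-extension and a $B$-extension. To define $h(t)$ and $h(\psi)$, we regard both as maps to $A_r$. As $\#M$ and $\#B$ are coprime, we have $h_v(t, \psi) \geq h_v(t)$ at every place. In particular $W_v \leq 1$.

We first show that $\delta(A_r) \to 1$. If $v \nmid 2p$ ramifies in $\psi$, then \eqref{eTame} gives
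\[
W_v(\psi_v) = w_v := \frac{q_v^{-2 + 2/p} + (2^r - 1) q_v^{-2 + 1/p}}{1 + (2^r - 1) q_v^{-1}},
\]
which tends to $q_v^{-1 + 1/p}$ as $r \to \infty$. Fix a finite set $R$ of places $v \nmid 2$ with $q_v \equiv 1 \bmod p$. Let $S'$ be the union of $S$, $R$ and the places above $2p$. Choose $\psi \in \Hom(G_k, B)$ with probability proportional to $W(\psi)$. By \eqref{eCFT} for $S'$, this amounts to choosing independent local components with weights $W_v$ and conditioning on their sum vanishing on $\OO_{S'}^\times$.

Before conditioning, the contribution of the places outside $S'$ becomes equidistributed in $\Hom(\OO_{S'}^\times, B)$ as $r \to \infty$. Indeed, by Kummer theory and Chebotarev's theorem, a non-trivial character of this group is non-trivial on $\Hom(\OO_v^\times, B)$ for a set of $v$ of positive density. At each such $v$ its mean is $(1 - w_v)/(1 + (p^2 - 1) w_v)$, and the product of these numbers tends to zero. Hence the conditioning changes the law of $(\psi_v)_{v \in R}$ by $o(1)$.

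For large $r$, each unconditioned $\psi_v$ with $v \in R$ is surjective with probability at least $1/(p^4 q_v)$. If one of them is surjective, then $\psi$ is a $B$-extension satisfying the HNP. Thus \eqref{eDelta} gives
\[
\liminf_{r \to \infty} \delta(A_r) \geq 1 - \prod_{v \in R} \left(1 - \frac{1}{p^4 q_v}\right).
\]
Letting $R$ grow, we find that $\delta(A_r) \to 1$.

We now choose $X_r$. Let $N_r(u)$ be the number of $M$-extensions with $h(t) \leq u$. By \eqref{eCFT}, the series $\sum_t e^{-s h(t)}$ converges for every $s > 1$. So $N_r(u) e^{-\sigma u}$ attains its maximum at some point $u_r \geq 0$. Fix a $B$-extension $\psi_0$ that fails the HNP \cite[Theorem 1.2]{FLN}. The number $h(\psi_0)$ does not depend on $r$. We let $X_r$ correspond to $L = u_r + h(\psi_0)$.

The pairs $(t, \psi_0)$ with $h(t) \leq u_r$ give $N_r(u_r)$ extensions of discriminant at most $X_r$ that fail the HNP. To bound the total number of extensions, let $C(\psi)$ be the product of the $q_v$ over the finite places $v \nmid 2p$ ramified in $\psi$. By \eqref{eTame} we have $h(t, \psi) \geq h(t) + (1 - 1/p) \log C(\psi)$. By the choice of $u_r$ and of $p$, the total is therefore at most
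\[
\sum_\psi N_r\big(L - (1 - 1/p) \log C(\psi)\big) \leq N_r(u_r) e^{\sigma h(\psi_0)} \sum_\psi C(\psi)^{-\sigma(1 - 1/p)} \ll N_r(u_r).
\]
Hence $P(A_r, X_r) \leq 1 - c$ for some $c > 0$ independent of $r$.

It remains to show that $X_r$ is large. Put $y := 2^{(r - 1)/\sigma}$, and consider the $j \asymp y/\log y$ places $v \notin S$ with $v \nmid 2$ and $q_v \leq y$. By \eqref{eCFT}, the quadratic characters supported on these places form a space of dimension at least $j - O(1)$. This gives $2^{rj - O(r)}$ extensions $t$ with $h(t) \leq j \log y$, so that
\[
N_r(u_r) \geq N_r(u_r) e^{-\sigma u_r} \geq 2^{rj - O(r)} y^{-\sigma j} = 2^{j - O(r)}.
\]
On the other hand $N_r(u) \leq \exp(O(r(u + 1)))$. Indeed, the ramified finite places form an ideal of norm at most $e^u$, and there are $2^{O(r)}$ choices at each of them and at each place of $S$. Thus $u_r \gg j/r \gg 2^{r/\sigma}/r^2$, and
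\[
\log X_r \gg \frac{(\#A_r)^{1 + 1/\sigma}}{(\log \#A_r)^2}.
\]
The theorem follows from the choice of $\sigma$. \qed

\section{\texorpdfstring{Proof of Theorem \ref{tMulti}}{Proof of Theorem 1.3}}
Here $L = 2^{1 - r} \log X$ and $b = 2^r - 1$. By the Kronecker--Weber theorem, a homomorphism $\varphi: G_\Q \to A$ is given by a map $\varphi_2: \Z_2^\times \to A$, an odd squarefree integer $d \geq 1$, and a non-zero inertia generator $a_p \in A$ for each $p \mid d$. We have $\log d \leq h(\varphi) \leq \log d + O(1)$.

If an $A$-extension satisfies the HNP, then the groups $\wedge^2 D_v$ generate $\wedge^2 A$ by Lemma \ref{lTate}. Their dimensions are at most $1$ for $v \mid d$, at most $3$ for $v = 2$, and zero otherwise. So $d$ has at least $\binom{r}{2} - 3$ prime factors, and $L \gg r^2 \log r$. This proves the first assertion.

For the second, note that $\delta(A) = 1$ and that Theorem \ref{tUniform} covers $L \geq 4^r$. We may thus assume that $C r^2 \log r \leq L \leq 4^r$. Choose a homomorphism $\varphi$ with $h(\varphi) \leq L$ uniformly at random. It suffices to show that with probability $1 - o(1)$ no non-zero alternating form vanishes on all the $D_v$. Such a $\varphi$ is automatically surjective, since every hyperplane of $A$ is isotropic for some non-zero form.

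Condition on $\varphi_2$. Then $d$ ranges up to some $Y \asymp e^L$, and its probability is proportional to $b^{\nu(d)}$, where $\nu(d)$ is its number of prime factors. Put $j := 40r^2$, and let $d_0$ be the product of the first $2j$ odd primes. We have $\log d_0 \ll r^2 \log r$, so $d_0 \leq Y^{1/3}$ if $C$ is large. The integers $d_0 p \leq Y$, with $p > d_0$ prime, have total weight $\gg b^{2j} Y/(d_0 L)$. Those with $\nu(d) \leq j$ have total weight at most $b^j Y$. Hence $\nu(d) > j$ with probability $1 - o(1)$.

Next, form triples consisting of the $i$-th prime that is $3 \bmod 4$ and the $(2i - 1)$-th and $2i$-th primes that are $1 \bmod 4$. By the prime number theorem in progressions, the first member is the smallest in all but finitely many triples, which we ignore. Condition on the number of prime factors of $d$ in each triple. If $\nu(d) > j$ and $r$ is large, then at least $13r^2$ triples are occupied.

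Given all the other prime factors of $d$, an occupied triple can be filled in at most three ways, and the permitted ways are equally likely. The way with the smallest product is always permitted, and it uses the prime that is $3 \bmod 4$. So the number of such primes dividing $d$ dominates a binomial variable with parameters $13r^2$ and $1/3$. With probability $1 - o(1)$ there is therefore a set $R$ of $3r^2$ primes $p \equiv 3 \bmod 4$ dividing $d$.

Now condition on $d$ as well. The $a_p$ are independent and uniform in $A \setminus \{0\}$, and $D_p$ is generated by $a_p$ and
\[
F_p := \varphi_2(p) + \sum_{p' \mid d, \ p' \neq p} [p/p'] \, a_{p'},
\]
where $[p/p'] \in \mathbb{F}_2$ is the additive Legendre symbol. Let $\omega \neq 0$ be an $\mathbb{F}_2$-valued alternating form, and let $Q$ be a quadratic form with polarisation $\omega$. The probability that $\omega(a_p, F_p) = 0$ for all $p \in R$ is
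\begin{equation}
\label{eBias}
2^{-\#R} \sum_{R' \subseteq R} \mathbb{E} \, (-1)^{\sum_{p \in R'} \omega(a_p, F_p)}.
\end{equation}
Fix $R'$ and the $a_p$ with $p \notin R'$. Quadratic reciprocity gives $[p/p'] + [p'/p] = 1$ for distinct $p, p' \in R'$. So, up to a linear function of $(a_p)_{p \in R'}$, the exponent in \eqref{eBias} is
\[
\sum_{\substack{p, p' \in R' \\ p < p'}} \omega(a_p, a_{p'}) = Q\Big(\sum_{p \in R'} a_p\Big) + \sum_{p \in R'} Q(a_p).
\]
In the first term on the right we expand $(-1)^Q$ into characters of $A$. By Parseval's identity, the coefficients have total absolute value at most $2^{r/2}$. Each resulting mean is a product over $p \in R'$. Since $\omega$ has rank at least $2$, each factor has absolute value at most $(2^{r - 1} + 1)/(2^r - 1) \leq 2/3$ for $r \geq 4$. Thus \eqref{eBias} is at most $2^{r/2} (5/6)^{3r^2}$. Summing over the fewer than $2^{r(r - 1)/2}$ forms $\omega$ gives at most $2^{r^2/2} (5/6)^{3r^2} = o(1)$, as required. \qed

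\end{document}
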